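\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\OH}{\mathrm{OH}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cI}{\mathcal{I}}

\title{On the small scale linear rigidity of operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47L25, 46L07, 46B80}

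\begin{document}

\begin{abstract}
Braga and Ch\'avez-Dom\'inguez proved that completely Lipschitz in small scale embeddings between homogeneous Hilbertian operator spaces preserve a certain numerical parameter. We show that, for arbitrary operator spaces, such an embedding exists if and only if a complete $\R$-isomorphic embedding exists, with no loss in the constants. Real linearity cannot be improved to complex linearity, even for homogeneous Hilbertian spaces. We also show that the possible values of the small scale compression exponent form the set $\{1\}\cup[2,\infty]$, and we compute this exponent for every pair of spaces from the three classical Hilbertian interpolation scales.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

A central question in the nonlinear theory of operator spaces is how much linear structure a nonlinear embedding remembers (see \cite{BCD21,BCDS,Braga}). Uniform control of all amplifications of a globally defined map is too much to ask, as it forces the map to be $\R$-affine \cite{BCD21}. B.~M.~Braga and J.~A.~Ch\'avez-Dom\'inguez \cite{BCD24} found that many nonlinear maps, polynomials among them, become available if the control is required only on the matrix unit balls. The purpose of this article is to determine exactly when embeddings of this kind exist.

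We first fix some notation. An operator space $X$ is a closed subspace of the bounded operators on a complex Hilbert space $H$, and $\M_n(X)$ is normed by its action on $H^{\oplus n}$. Rectangular matrices are normed by adding zeros. The closed unit ball of a Banach space $E$ is denoted by $B_E$. The amplifications of a map $f$ are $f_n([x_{ij}])=[f(x_{ij})]$. For an $\R$-linear map $u\colon X\to Y$ we put $\|u\|_{\cb}=\sup_n\|u_n\|$, and we call $u$ a \emph{complete $\R$-isomorphic embedding} if the maps $u_n$ are bounded and bounded below, uniformly in $n$. The next notions come from \cite{BCD24}.\footnote{Numbered references to \cite{BCD24} follow its arXiv version.}

\begin{definition}
Given operator spaces $X,Y$, a map $f\colon B_X\to Y$ and $t\geq0$, set
\begin{align*}
\omega^{\sms}_f(t)&=\sup\{\|f_n(a)-f_n(b)\|\mid n\in\N,\ a,b\in B_{\M_n(X)},\ \|a-b\|\leq t\},\\
\rho^{\sms}_f(t)&=\inf\{\|f_n(a)-f_n(b)\|\mid n\in\N,\ a,b\in B_{\M_n(X)},\ \|a-b\|\geq t\}.
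\end{align*}
\begin{enumerate}
\item The map $f$ is a \emph{completely Lipschitz in small scale embedding} if, for some $L\geq 1$, we have $\omega_f^{\sms}(t)\leq Lt$ and $\rho_f^{\sms}(t)\geq t/L$ for all $t\geq0$.
\item The map $f$ is \emph{completely bounded in small scale}, with constant $M>0$, if $\|f_n(a)\|\leq M$ for all $n\in\N$ and $a\in B_{\M_n(X)}$.
\end{enumerate}
\end{definition}

An operator space is \emph{homogeneous Hilbertian} if it is isometric to a Hilbert space and each linear contraction on it is a complete contraction. Unless stated otherwise, we take the Hilbert space to be $\ell_2$, with basis $(e_k)_k$. For such a space $X$, let $\kappa_n(X)$ be the norm of a column of $n$ orthonormal vectors. The main theorem of \cite{BCD24} reads as follows, where $\simeq$ means equivalence up to a constant independent of $n$.

\begin{theorem}[{\cite[Theorem 1.7]{BCD24}}]\label{ThmOld}
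For homogeneous Hilbertian $X$ and $Y$, the existence of a completely Lipschitz in small scale embedding $B_X\to Y$ implies $\kappa_n(X)\simeq\kappa_n(Y)$.
\end{theorem}

Our main result removes all assumptions on the spaces, weakens the assumption on the map, and replaces the conclusion by a necessary and sufficient condition.

\begin{theorem}\label{ThmMain}
The following are equivalent for arbitrary operator spaces $X$ and $Y$.
\begin{enumerate}
\item\label{M1} There is a completely Lipschitz in small scale embedding $f\colon B_X\to Y$.
\item\label{M2} There are $f\colon B_X\to Y$ and $s,t\in(0,2]$ with $\omega_f^{\sms}(s)<\infty$ and $\rho_f^{\sms}(t)>0$.
\item\label{M3} There are $t\in(0,1]$, $\eps>0$ and a map $f\colon B_X\to Y$, completely bounded in small scale, such that $\|f_n(a)\|\geq\eps$ for all $n\in\N$ and all $a\in\M_n(X)$ of norm $t$.
\item\label{M4} There is a complete $\R$-isomorphic embedding $u\colon X\to Y$.
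\end{enumerate}
Moreover, given $f$ as in \eqref{M1} or \eqref{M2}, one can choose $u$ so that
\begin{equation}\label{EqConstants}
\frac{\rho_f^{\sms}(t)}{t}\|a\|\leq\|u_n(a)\|\leq\frac{\omega_f^{\sms}(t)}{t}\|a\|
\end{equation}
for all $t\in(0,2]$, $n\in\N$ and $a\in\M_n(X)$.
\end{theorem}

The closest earlier linearization results concern \emph{almost complete} embeddings, in which the map may change with the matrix level. Braga, Ch\'avez-Dom\'inguez and Sinclair \cite{BCDS} used weak$^*$ differentiation to linearize almost complete Lipschitz embeddings of a separable space into a dual space, and they showed that this is impossible for general spaces. Rigidity theorems for the target $\OH$ are proved in \cite{BCD21,Braga}. More recently, Ch\'avez-Dom\'inguez and Dimant \cite{CDD} factored completely Lipschitz in small scale maps through linear maps defined on a free operator space. Theorem \ref{ThmMain} produces a single linear map on $X$ itself, with values in $Y$, and needs no separability, duality or Radon--Nikod\'ym assumption. The reason is that a derivative at the origin exists automatically.

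\begin{theorem}\label{ThmDiff}
Let $X$ and $Y$ be operator spaces and let $f\colon B_X\to Y$ be completely bounded in small scale with constant $M$. Then there is an $\R$-linear map $u\colon X\to Y$ with $\|u\|_{\cb}\leq M$ such that
\[
\|f(x)-u(x)\|\leq 72M\|x\|^2\ \text{ for all }\ x\in B_X.
\]
\end{theorem}

The exponent $2$ is optimal, and $f$ may be discontinuous at every nonzero point (Remark \ref{RemScalar}).

One may hope for a $\C$-linear conclusion, at least in the setting of Theorem \ref{ThmOld}. Our next result identifies the only obstruction and shows that it does occur. If $Y$ is homogeneous Hilbertian, we realize its conjugate $\overline Y$ on $\ell_2$ by
\[
\Big\|\sum_k a_k\otimes e_k\Big\|_{\M_n(\overline Y)}=\Big\|\sum_k \overline{a_k}\otimes e_k\Big\|_{\M_n(Y)}.
\]
The matrix norms of $Y\cap\overline Y$ are the maxima of those of $Y$ and $\overline Y$.

\begin{theorem}\label{ThmHom}
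\leavevmode
\begin{enumerate}
\item\label{H1} Let $X$ and $Y$ be homogeneous Hilbertian. There is a completely Lipschitz in small scale embedding $B_X\to Y$ if and only if the identity of $\ell_2$ is a complete isomorphism from $X$ onto one of $Y$, $\overline Y$ and $Y\cap\overline Y$.
\item\label{H2} There is a homogeneous Hilbertian $Y$ such that no two of these three spaces are completely isomorphic, and every completely bounded $\C$-linear map $\overline Y\to Y$ is compact.
\end{enumerate}
\end{theorem}

The three spaces have the same $\kappa_n$, so Theorem \ref{ThmOld} follows.

One half of Theorem \ref{ThmOld} is derived in \cite{BCD24} from a quantitative statement about the following exponent.

\begin{definition}[{\cite[Definition 5.2]{BCD24}}]
Call $\alpha\in[1,\infty)$ \emph{admissible} for $(X,Y)$ if there are $L\geq1$ and a map $f\colon B_X\to Y$, completely bounded in small scale, with
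\begin{equation}\label{EqCompression}
\|f(x)-f(y)\|\geq L^{-1}\|x-y\|^\alpha\ \text{ for all }\ x,y\in B_X.
\end{equation}
The \emph{small scale compression exponent} $\alpha_Y^{\sms}(X)$ is the infimum of the admissible numbers, with $\inf\emptyset=\infty$.
\end{definition}

Theorem \ref{ThmDiff} implies that $\alpha^{\sms}_Y(X)$ never lies in $(1,2)$ (Corollary \ref{CorGap}). We compute it for all the interpolation spaces considered in \cite{BCD24}. Let $R$ and $C$ be the row and column spaces, and let $\cI$ be the family of spaces in the table below, where $\theta\in[0,1]$. To each $X\in\cI$ we attach three numbers, which record the growth of the norms of a column, a row and a square of orthonormal vectors (Lemma \ref{LemTriple}).
\[
\begin{array}{l|ccc}
X&c_X&r_X&s_X\\ \hline
\sA_\theta=(R,C)_\theta&\theta&1-\theta&1\\
\sS_\theta=(R+C,R\cap C)_\theta&\theta&\theta&1\\
\sT_\theta=(\min(\ell_2),\max(\ell_2))_\theta&\theta&\theta&2\theta
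\end{array}
\]
For these spaces, \cite[Theorem 5.3]{BCD24} gives the lower bound $\alpha_Y^{\sms}(X)\geq c_Y/c_X$.\footnote{Since $\kappa_n(R\cap C)=\sqrt n$, the couple in \cite[Corollary 4.5]{BCD24} has to be ordered as it is here for the formula $\kappa_n=n^{\theta/2}$ to hold.}

\begin{theorem}\label{ThmExact}
Let $X,Y\in\cI$. If $c_X\geq c_Y$, $r_X\geq r_Y$ and $s_X\geq s_Y$, then $\alpha_Y^{\sms}(X)=1$. In all other cases,
\begin{equation}\label{EqExact}
\alpha_Y^{\sms}(X)=\max\Big\{2,\ \frac{c_Y}{c_X},\ \frac{r_Y}{r_X},\ \frac1{s_X}\Big\},
\end{equation}
where $0/0=0$ and $t/0=\infty$ for $t>0$. Whenever the exponent is finite, it is attained by a continuous map.
\end{theorem}

For instance, $\alpha_C^{\sms}(\sA_\theta)=\max\{2,1/\theta\}$ for $\theta<1$. Hence the set of all small scale compression exponents is exactly $\{1\}\cup[2,\infty]$. For $0<\theta<\gamma\leq1/2$ we get $\alpha^{\sms}_{\sT_\gamma}(\sT_\theta)=\max\{2,1/(2\theta)\}$, however close $\gamma/\theta$ is to $1$.

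\section{Differentiating small scale maps}\label{SecDiff}

This section contains the proofs of Theorems \ref{ThmDiff} and \ref{ThmMain}. Let $f\colon B_X\to Y$ be completely bounded in small scale with constant $M$. Multiplying $f_n([x_{ij}])$ on both sides by the constant unit vector, we get
\begin{equation}\label{EqAverage}
\Big\|\frac1n\sum_{i,j=1}^nf(x_{ij})\Big\|\leq M\ \text{ for all }\ [x_{ij}]\in B_{\M_n(X)}.
\end{equation}
Taking zero matrices of large size shows that $f(0)=0$.

The next lemma is a quantitative version of the Hadamard matrix argument of \cite{BCD21,BCD24}. We use cube roots of unity in place of signs, which lets us test three vectors with a matrix that has no constant part.

\begin{lemma}\label{LemThree}
If $x_0,x_1,x_2\in B_X$ and $x_0+x_1+x_2=0$, then
\[
\|f(x_0)+f(x_1)+f(x_2)\|\leq36M\max_t\|x_t\|^2.
\]
\end{lemma}

\begin{proof}
Put $\delta=\max_t\|x_t\|$. The left-hand side is at most $3M$, and it vanishes if $\delta=0$. So we may assume $0<\delta^2\leq1/12$. Let $n=3^d$ be the largest power of $3$ with $4\delta^2n\leq1$. Then $d\geq1$ and $n>1/(12\delta^2)$.

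Let $\zeta=e^{2\pi i/3}$ and
\[
F=\begin{bmatrix}1&\zeta&\zeta\\ \zeta^2&\zeta&\zeta^2\\ 1&1&\zeta^2\end{bmatrix}.
\]
The rows of $F$ are orthogonal and each cube root of unity occurs three times. Hence $F^{\otimes d}=[\zeta^{t(i,j)}]$ has norm $\sqrt n$, and $t(i,j)$ takes each of the values $0,1,2$ exactly $n^2/3$ times.

The vectors $y=\frac13\sum_t\zeta^{-t}x_t$ and $z=\frac13\sum_t\zeta^tx_t$ have norm at most $\delta$. Since the $x_t$ add up to zero, $x_t=\zeta^ty+\zeta^{-t}z$. Therefore
\[
\|[x_{t(i,j)}]\|=\|F^{\otimes d}\otimes y+\overline{F^{\otimes d}}\otimes z\|\leq2\delta\sqrt n\leq1.
\]
By \eqref{EqAverage}, $\|f(x_0)+f(x_1)+f(x_2)\|\leq3M/n\leq36M\delta^2$.
\end{proof}

We now apply the iteration of Hyers \cite{Hyers}, directed towards the origin as in \cite{Gajda}.

\begin{proof}[Proof of Theorem \ref{ThmDiff}]
For $x\in X$ and $k\geq0$ with $2^k\geq\|x\|$, let $u^k(x)=(-2)^kf((-2)^{-k}x)$. Lemma \ref{LemThree}, applied to $x',-x'/2,-x'/2$ with $x'=(-2)^{-k}x$, gives
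\[
\|u^k(x)-u^{k+1}(x)\|\leq36M2^{-k}\|x\|^2.
\]
So $u(x)=\lim_ku^k(x)$ exists for all $x\in X$, and $\|f(x)-u(x)\|\leq72M\|x\|^2$ on $B_X$.

If $x_0+x_1+x_2=0$, the same lemma gives $\|\sum_tu^k(x_t)\|=O(2^{-k})$, so $\sum_tu(x_t)=0$. As $u(0)=0$, it follows that $u$ is odd and additive. Being also bounded on $B_X$, it is continuous and $\R$-linear. In particular, $kf(x/k)\to u(x)$ as $k\to\infty$.

Let $\Pi_k\in\M_k$ be the orthogonal projection all of whose entries are $1/k$. Tensoring with $\Pi_k$ preserves matrix norms, and
\[
f_{kn}(\Pi_k\otimes a)=\Pi_k\otimes kf_n(a/k)\ \text{ for all }\ a\in B_{\M_n(X)}.
\]
Consequently, for all $a,b\in B_{\M_n(X)}$,
\begin{equation}\label{EqLimit}
\|u_n(a-b)\|=\lim_{k\to\infty}\|f_{kn}(\Pi_k\otimes a)-f_{kn}(\Pi_k\otimes b)\|.
\end{equation}
The case $b=0$ yields $\|u\|_{\cb}\leq M$.
\end{proof}

We refer to $u$ as the \emph{derivative} of $f$.

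\begin{proof}[Proof of Theorem \ref{ThmMain}]
Restricting $u$ to $B_X$ shows that \eqref{M4} implies \eqref{M1} and \eqref{M3}, and \eqref{M1} clearly implies \eqref{M2}.

Assume \eqref{M2}. Subtracting $f(0)$ does not change the moduli, so let $f(0)=0$. Dividing the segment from $0$ to $a\in B_{\M_n(X)}$ into pieces of length at most $s$, we get $\|f_n(a)\|\leq\lceil1/s\rceil\omega_f^{\sms}(s)$. So $f$ is completely bounded in small scale and has a derivative $u$. If $\|a\|=t\in(0,2]$, then \eqref{EqLimit} for the pair $a/2,-a/2$ gives
\[
\rho_f^{\sms}(t)\leq\|u_n(a)\|\leq\omega_f^{\sms}(t).
\]
By scaling we obtain \eqref{EqConstants}, and hence \eqref{M4}.

Finally, assume \eqref{M3}. The derivative $u$ is completely bounded, and \eqref{EqLimit} with $b=0$ gives $\|u_n(a)\|\geq\eps$ whenever $\|a\|=t$. So \eqref{M4} holds.
\end{proof}

\begin{corollary}
If there is a bijection $f\colon B_X\to B_Y$ such that $f$ and $f^{-1}$ are completely bounded in small scale, then $X$ and $Y$ are completely $\R$-isomorphic.
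\end{corollary}

\begin{proof}
Both maps send $0$ to $0$ and have completely bounded Fr\'echet derivatives there. By the chain rule, these derivatives are inverse to each other.
\end{proof}

\begin{corollary}\label{CorGap}
Let $X$ and $Y$ be operator spaces. If some completely bounded $\R$-linear map $X\to Y$ is bounded below, then $\alpha_Y^{\sms}(X)=1$. Otherwise, $\alpha_Y^{\sms}(X)\geq2$.
\end{corollary}

\begin{proof}
The first assertion is clear. Suppose that $f$ witnesses the admissibility of some $\alpha<2$, and let $u$ be its derivative. For unit vectors $x$ and $\delta\in(0,1]$,
\[
\|u(x)\|\geq\delta^{-1}\big(\|f(\delta x)\|-72M\delta^2\big)\geq L^{-1}\delta^{\alpha-1}-72M\delta.
\]
The right-hand side is positive for small $\delta$, so $u$ is bounded below.
\end{proof}

\begin{remark}\label{RemScalar}
In every operator space we have
\begin{equation}\label{EqEntries}
\|[y_{ij}]\|\leq\big\|[\,\|y_{ij}\|\,]\big\|_{\M_n}.
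\end{equation}
If $[a_{ij}]\in B_{\M_n}$, the row and column sums of $[|a_{ij}|^2]$ are at most $1$, so this matrix is a contraction. Hence any $g\colon B_\C\to Y$ with $\|g(z)\|\leq|z|^2$ is completely bounded in small scale. By Theorem \ref{ThmDiff}, the maps $B_\C\to Y$ which are completely bounded in small scale are therefore exactly those of the form $zy_1+\bar zy_2+O(|z|^2)$, with a uniform bound on $B_\C$ and no regularity of the error term.
\end{remark}

\section{Homogeneous Hilbertian spaces and their conjugates}\label{SecHom}

We now turn to Theorem \ref{ThmHom}. Let $J$ be coordinatewise conjugation on $\ell_2$. If $Y$ is homogeneous Hilbertian and $u\colon X\to Y$ is $\R$-linear and completely bounded, then
\begin{equation}\label{EqSplit}
u=v+Jw,\ \text{ where }\ v(x)=\frac{u(x)-iu(ix)}2\ \text{ and }\ Jw(x)=\frac{u(x)+iu(ix)}2.
\end{equation}
The maps $v\colon X\to Y$ and $w\colon X\to\overline Y$ are $\C$-linear and completely bounded.

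\begin{lemma}\label{LemCompact}
Let $X$ and $Y$ be homogeneous Hilbertian. If some noncompact $\C$-linear map $v\colon X\to Y$ is completely bounded, then so is the identity $X\to Y$.
\end{lemma}

\begin{proof}
The operator $v$ is bounded below on an infinite dimensional subspace, so $\mathrm{Id}=UvV$ for some bounded operators $U,V$ on $\ell_2$. By homogeneity, $V$ is completely bounded on $X$ and $U$ is completely bounded on $Y$.
\end{proof}

Fix linear isometries $V_1,V_2\colon\ell_2\to\ell_2$ with orthogonal ranges.

\begin{proof}[Proof of Theorem \ref{ThmHom}\eqref{H1}]
The maps $\mathrm{Id}$, $J$ and $V_1+V_2J$ are complete $\R$-isomorphic embeddings into $Y$ of $Y$, $\overline Y$ and $Y\cap\overline Y$, respectively. This proves sufficiency.

Conversely, let $u=v+Jw$ be given by Theorem \ref{ThmMain} and \eqref{EqSplit}, with $\|u_n(a)\|\geq\eps\|a\|$ for all $a$. The unilateral shift $\sigma$ is a complete isometry on each homogeneous Hilbertian space. So, for all $a\in\M_n(\ell_2)$ and $k\in\N$,
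\[
\eps\|a\|_{\M_n(X)}\leq\|(v\sigma^k)_n(a)\|_{\M_n(Y)}+\|(w\sigma^k)_n(a)\|_{\M_n(\overline Y)}.
\]
If $v$ is compact, the first term tends to $0$ as $k\to\infty$, because $\sigma^k\to0$ weakly. If $v$ is not compact, that term is at most $\|v\|\|a\|_{\M_n(Y)}$, and the identity $X\to Y$ is completely bounded by Lemma \ref{LemCompact}. The same alternative holds for $w$ and $\overline Y$. Thus $v$ and $w$ are not both compact, and the matrix norms of $X$ are uniformly equivalent to those of $Y$, $\overline Y$ or $Y\cap\overline Y$, according to whether only $v$, only $w$, or both are noncompact.
\end{proof}

As in \cite{BCD24}, a \emph{Dvoretzky space} for $X$ is an infinite dimensional homogeneous Hilbertian subspace of an ultrapower of $X$. In the setting of the next corollary, \cite[Corollary 1.9]{BCD24} deduces $\kappa_n(Z)\gtrsim n^{c/(1+2c)}$ from $\kappa_n(Y)\gtrsim n^c$. In fact nothing is lost.

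\begin{corollary}
Let $X$ be an infinite dimensional operator space, let $Y$ be homogeneous Hilbertian, and suppose that $B_X$ has a completely Lipschitz in small scale embedding into $Y$. Then $\kappa_n(Z)\simeq\kappa_n(Y)$ for every Dvoretzky space $Z$ for $X$. If $Y$ is completely isomorphic to $\overline Y$, then $X$ is completely isomorphic to $Y$.
\end{corollary}

\begin{proof}
Let $u=v+Jw$ be given by Theorem \ref{ThmMain} and \eqref{EqSplit}. We may take $Z$ separable. An ultrapower of $u$ is then a complete $\R$-isomorphic embedding of $Z$ into a separable, infinite dimensional, closed complex subspace of an ultrapower of $Y$. That subspace is completely isometric to $Y$, since finite orthonormal systems in the ultrapower lift to orthonormal systems. So Theorem \ref{ThmHom}\eqref{H1} applies.

Under the last assumption, Lemma \ref{LemCompact} shows that the identity $Y\to\overline Y$ is a complete isomorphism. Hence $V_1v+V_2w$ is a $\C$-linear complete isomorphism of $X$ onto an infinite dimensional closed subspace of $Y$. Any such subspace is completely isometric to $Y$.
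\end{proof}

Banach spaces which are not isomorphic to their conjugates were constructed in \cite{Bourgain,Kalton}. In Theorem \ref{ThmHom}\eqref{H2} the asymmetry must be carried by the matrix norms alone. We obtain it from random matrices, using a homogeneous hull in the spirit of \cite{JP}.

By a \emph{Gaussian $m$-tuple in $\M_N$} we mean $G=(G_1,\dots,G_m)$, where all matrix entries are independent, circularly symmetric complex Gaussian variables of variance $1/N$. We need the following case of an estimate of Haagerup and Thorbj{\o}rnsen.

\begin{theorem}[{\cite[Theorem 3.3]{HT}}]\label{ThmHT}
Let $b_1,\dots,b_m\in\M_d$ satisfy $\|\sum_lb_l^*b_l\|\leq1$ and $\|\sum_lb_lb_l^*\|\leq1$, let $G$ be a Gaussian $m$-tuple in $\M_N$, and let $S=\sum_lb_l\otimes G_l$. Then
\[
\E\exp(tS^*S)\leq\exp(4t+4t^2/N)\,\mathrm{Id}\ \text{ for all }\ t\in[0,N/2].
\]
\end{theorem}

For tuples $a=(a_1,\dots,a_p)$ in $\M_d$ and $b=(b_1,\dots,b_m)$ in $\M_N$, and a scalar $p$-by-$m$ matrix $v$, write
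\begin{gather*}
Q_v(a,b)=\sum_{k,l}v_{kl}\,a_k\otimes b_l,\qquad \beta(a,b)=\sup_{\|v\|\leq1}\|Q_v(a,b)\|,\\
|a|=\max\Big\{\Big\|\sum_ka_k^*a_k\Big\|,\Big\|\sum_ka_ka_k^*\Big\|\Big\}^{1/2}.
\end{gather*}
The function $\beta$ is symmetric. If $1$ is the tuple consisting of the scalar $1$, then $\beta(1,b)$ is the norm of the map $\ell_2^m\to\M_N$ given by $e_l\mapsto b_l$. In particular, $|b|\leq\sqrt m\,\beta(1,b)$.

\begin{lemma}\label{LemGauss}
Let $G$ be a Gaussian $m$-tuple in $\M_N$, where $N=m^2$. If $a$ is a $p$-tuple in $\M_d$ with $p\leq m$ and $d\leq N$, then $\E\beta(a,G)\leq8|a|$. Moreover, $\E\beta(G,G)\leq128\sqrt m$.
\end{lemma}

\begin{proof}
Assume $|a|=1$. For each contraction $v$, the matrices $b_l=\sum_kv_{kl}a_k$ satisfy the hypothesis of Theorem \ref{ThmHT}. Taking the trace with $t=N/2$, we get
\[
\E\exp\big(\tfrac N2\|Q_v(a,G)\|^2\big)\leq N^2e^{3N}\leq e^{4N}.
\]
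The set of contractions $v$ has a $\frac12$-net $\mathcal N$ with at most $5^{2pm}\leq e^{4N}$ elements. Summing over $\mathcal N$ and using Jensen's inequality gives $\E\max_{v\in\mathcal N}\|Q_v(a,G)\|^2\leq16$. As $\beta(a,G)\leq2\max_{v\in\mathcal N}\|Q_v(a,G)\|$, the first estimate follows.

For the second we use the usual Gaussian decoupling. Let $G'$ be an independent copy of $G$. Then $G^\pm=(G\pm G')/\sqrt2$ are also independent copies of $G$, and
\[
Q_v(G,G)-Q_v(G',G')=Q_v(G^+,G^-)+Q_v(G^-,G^+).
\]
Since $iG'$ has the same distribution as $G'$, we have $\E Q_v(G',G')=0$. Jensen's inequality and two applications of the first estimate now give
\[
\E\beta(G,G)\leq2\,\E\beta(G^+,G^-)\leq16\,\E|G^+|\leq16\sqrt m\,\E\beta(1,G^+)\leq128\sqrt m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHom}\eqref{H2}]
Let $K=1000$, $m_j=16^j$ and $N_j=m_j^2$ for $j\geq1$. We choose $m_j$-tuples $g^j$ in $\M_{N_j}$ inductively so that
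\begin{gather*}
\beta(1,g^j)\leq K,\qquad\beta(g^j,g^j)\leq K4^j,\qquad\beta(g^i,g^j)\leq K2^i|g^i|\ \text{ for }\ i<j,\\
\frac1{N_j}\sum_l\mathrm{Tr}\big((g^j_l)^*g^j_l\big)\geq\frac{m_j}2.
\end{gather*}
This is possible. By Lemma \ref{LemGauss} and Markov's inequality, a Gaussian tuple violates the first line with probability at most $(8+128+8)/K$. By Chebyshev's inequality, it violates the second with probability at most $4/(m_jN_j^2)$. Since $|g^i|\leq K4^i$ and $\beta$ is symmetric,
\begin{equation}\label{EqBeta}
\beta(g^i,g^j)\leq K^28^i\ \text{ for all }\ i,j\geq1.
\end{equation}

For each $j$ and each contraction $v\colon\ell_2\to\ell_2^{m_j}$, define $T^{j,v}\colon\ell_2\to\M_{N_j}$ by $T^{j,v}x=K^{-1}\sum_l(vx)_lg_l^j$. These maps are contractions, so
\[
\|a\|_{\M_n(Y)}=\max\Big\{\|a\|_{\M_n(\min(\ell_2))},\ \sup_{j,v}\|(T^{j,v})_n(a)\|\Big\}
\]
defines an operator space $Y$ isometric to $\ell_2$. It is homogeneous, because the family of maps $T^{j,v}$ is stable under composition with contractions of $\ell_2$.

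Let $a^i=\sum_lg_l^i\otimes e_l$. Its norm over $\min(\ell_2)$ is $\beta(1,g^i)\leq K$, so \eqref{EqBeta} gives $\|a^i\|_{\M_{N_i}(Y)}\leq K8^i$. On the other hand, testing on the unit vector $N_i^{-1/2}\sum_ke_k\otimes e_k$, we see that
\[
\|a^i\|_{\M_{N_i}(\overline Y)}\geq\frac1K\Big\|\sum_l\overline{g_l^i}\otimes g_l^i\Big\|\geq\frac{16^i}{2K}.
\]
So the identity $Y\to\overline Y$ is not completely bounded. By conjugation, neither is the identity $\overline Y\to Y$. The same is then true of the identities from $Y$ and from $\overline Y$ into $Y\cap\overline Y$. Both assertions now follow from Lemma \ref{LemCompact}.
\end{proof}

\section{Basics about the three interpolation scales}\label{SecScales}

Here we collect the linear information needed for Theorem \ref{ThmExact}. The column norm is given by
\begin{equation}\label{EqColumn}
\|[x_{ij}]\|_{\M_n(C)}^2=\sup_{\|\xi\|_2\leq1}\sum_i\Big\|\sum_j\xi_jx_{ij}\Big\|^2,
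\end{equation}
and the row norm of a matrix is the column norm of its transpose. The space $R\cap C$ carries the maximum of these norms, and $R+C$ is the quotient of $R\oplus_1C$ under addition.

By definition, $\M_n((X_0,X_1)_\theta)=(\M_n(X_0),\M_n(X_1))_\theta$. Each of our three scales $(X_\theta)_\theta$ consists of homogeneous Hilbertian spaces and satisfies, completely isometrically,
\[
\overline{X_\theta}=X_\theta,\qquad X_\theta^*=X_{1-\theta},\qquad X_{1/2}=\OH.
\]
The first identity is inherited from the endpoints. For the others see \cite[Section 2.7 and Chapter 7]{Pisier}; duality refers to the bilinear pairing on $\ell_2$. We also use reiteration: $(X_\theta,X_\gamma)_\eta=X_{(1-\eta)\theta+\eta\gamma}$, with equal norms \cite[Theorem 4.6.1]{BL}.

Let $E_{p,q}$ be a $p$-by-$q$ matrix whose entries are distinct basis vectors of $\ell_2$. The next proof extends the computation of $\kappa_n$ in \cite[Section 4]{BCD24}.

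\begin{lemma}\label{LemTriple}
Over $X\in\cI$, the matrices $E_{n,1}$, $E_{1,n}$ and $E_{n,n}$ have norms $n^{c_X/2}$, $n^{r_X/2}$ and $n^{s_X/2}$, respectively.
\end{lemma}

\begin{proof}
At the endpoints of the scales $\sA$, $\sS$ and $\sT$, the norm of $E_{p,q}$ is at most $\nu_0$ and $\nu_1$, where $(\nu_0,\nu_1)$ equals, respectively,
\[
(\sqrt q,\sqrt p),\qquad\big(\sqrt{\min\{p,q\}},\sqrt{\max\{p,q\}}\big),\qquad(1,\sqrt{pq}).
\]
So its norm over $X_\theta$ is at most $\nu_0^{1-\theta}\nu_1^\theta$. The matrix pairing of $E_{p,q}$ with itself has norm $\sqrt{pq}=\nu_0\nu_1$. By duality, the product of the norms of $E_{p,q}$ over $X_\theta$ and over $X_{1-\theta}$ is at least this number. Hence the upper bounds are equalities.
\end{proof}

Write $X\succeq Y$ if the identity $X\to Y$ is completely contractive. As $\sS_1\succeq\sS_0$ and $\sT_1\succeq\sT_0$, interpolation and reiteration give
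\begin{equation}\label{EqMonotone}
\sS_\theta\succeq\sS_\gamma\ \text{ and }\ \sT_\theta\succeq\sT_\gamma\ \text{ whenever }\ \theta\geq\gamma.
\end{equation}
We also have
\begin{equation}\label{EqChain}
\sT_{1-\gamma}\succeq\sS_{1-\gamma}\succeq\sA_\eta\succeq\sS_\gamma\succeq\sT_\gamma\ \text{ whenever }\ 0\leq\gamma\leq\eta\leq1-\gamma.
\end{equation}
Indeed, for $E\in\{R,C\}$, apply $(\,\cdot\,,\OH)_{2\gamma}$ to the chain
\[
\max(\ell_2)\succeq R\cap C\succeq E\succeq R+C\succeq\min(\ell_2).
\]
This proves \eqref{EqChain} for $\eta\in\{\gamma,1-\gamma\}$. For other $\eta$, combine \eqref{EqMonotone} with the case in which $\gamma$ is replaced by $\min\{\eta,1-\eta\}$.

\begin{proposition}\label{PropOrder}
Let $X,Y\in\cI$. If $c_X\geq c_Y$, $r_X\geq r_Y$ and $s_X\geq s_Y$, then $X\succeq Y$. Otherwise, every completely bounded $\R$-linear map $X\to Y$ is compact.
\end{proposition}

\begin{proof}
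Assume the three inequalities. If both spaces are in the scale $\sA$, they are equal. If both are in $\sS$, or both are in $\sT$, use \eqref{EqMonotone}. If exactly one is taken from $\sA$, use \eqref{EqChain}. If $X=\sS_\theta$ and $Y=\sT_\gamma$, then $\gamma\leq\min\{\theta,1/2\}$, so $X\succeq\sS_\gamma\succeq Y$. If $X=\sT_\theta$ and $Y=\sS_\gamma$, then $\theta\geq\max\{\gamma,1/2\}$, so $X\succeq\sS_\theta\succeq Y$.

If one of the inequalities fails, the identity from $X$ to $Y=\overline Y$ is not completely bounded, by Lemma \ref{LemTriple}. Now apply Lemma \ref{LemCompact} to the two maps in \eqref{EqSplit}.
\end{proof}

\section{Lower bounds for the compression exponent}\label{SecLower}

The goal of this section is the inequality $\geq$ in \eqref{EqExact}. The term $1/s_X$ requires a random test matrix, which we estimate by the standard reduction to flat vectors. Write $[n]=\{1,\dots,n\}$.

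\begin{lemma}\label{LemRandom}
There is an absolute constant $K\geq1$ with the following property. Let $n\geq4$, and let $\pi(i,j)\in[n]$ and $\eps_{ij}\in\{-1,1\}$, for $i,j\in[n]$, be independent and uniformly distributed. Then, for all $\theta\in[0,1]$,
\[
\E\|[\eps_{ij}e_{\pi(i,j)}]\|_{\M_n(\sT_\theta)}\leq Kn^\theta(\log n)^{5/2}.
\]
\end{lemma}

\begin{proof}
The norm of this matrix over $\min(\ell_2)$ is
\[
\mu=\sup\Big\{\Big|\sum_{i,j}\eps_{ij}x_iy_jz_{\pi(i,j)}\Big|\ \Big|\ x,y,z\in B_{\ell_2^n}\Big\}\geq1.
\]
Its norm over $\max(\ell_2)$ is at most $n$, by \eqref{EqEntries}. So its norm over $\sT_\theta$ is at most $\mu^{1-\theta}n^\theta\leq\mu n^\theta$, and it suffices to bound $\E\mu$.

Call the vectors $|I|^{-1/2}1_I$, for $\emptyset\neq I\subseteq[n]$, \emph{flat}. A nonnegative $x\in B_{\ell_2^n}$, with decreasing rearrangement $x^*$ and $x^*_{n+1}=0$, is a positive combination of flat vectors whose coefficients add up to
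\[
\sum_{l=1}^n(x_l^*-x_{l+1}^*)\sqrt l=\sum_{l=1}^nx_l^*(\sqrt l-\sqrt{l-1})\leq\sqrt{1+\log n}.
\]
Splitting complex vectors into four nonnegative parts gives $\mu\leq64(1+\log n)^{3/2}\mu_0$, where $\mu_0$ is the same supremum taken over flat vectors.

Condition on $\pi$. Let $\Delta\geq1$ be the largest number of times that one value occurs in one row or one column of $\pi$. Consider flat vectors with supports $I_1,I_2,I_3$, and let $l$ be the largest of the three cardinalities. At most $\Delta|I_1||I_2||I_3|/l$ pairs $(i,j)\in I_1\times I_2$ satisfy $\pi(i,j)\in I_3$. So the corresponding Rademacher sum has variance at most $\Delta/l$. For each $l$ there are at most $n^{3l}$ such triples of sets. By Hoeffding's inequality,
\[
\mathbb P_\eps(\mu_0>t\sqrt\Delta)\leq2\sum_{l\geq1}n^{3l}e^{-lt^2/2}\leq4e^{-t^2/4}\ \text{ for }\ t\geq\sqrt{12\log n}.
\]
Thus $\E_\eps\mu_0=O(\sqrt{\Delta\log n})$.

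Finally, $\Delta$ is the maximum of $2n^2$ binomial variables with parameters $n$ and $1/n$. Hence $\E e^\Delta\leq2n^2e^{e-1}$ and $\E\Delta=O(\log n)$. Altogether, $\E\mu=O((\log n)^{5/2})$.
\end{proof}

\begin{proposition}\label{PropLower}
Let $X,Y\in\cI$, and suppose that every completely bounded $\R$-linear map $X\to Y$ is compact. If $\alpha$ is admissible for $(X,Y)$, then
\begin{equation}\label{EqFour}
\alpha\geq2,\qquad\alpha c_X\geq c_Y,\qquad\alpha r_X\geq r_Y,\qquad\alpha s_X\geq1.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be completely bounded in small scale with constant $M$ and satisfy \eqref{EqCompression}. Since $f(0)=0$, we have $\|f(x)\|\geq\|x\|^\alpha/L$. Corollary \ref{CorGap} gives $\alpha\geq2$.

The second inequality follows from \cite[Theorem 5.3]{BCD24}; here is a direct argument. Represent $Y$ on a Hilbert space, and let $y_1,\dots,y_n$ lie in a subspace of $Y$ with orthonormal basis $h_1,\dots,h_n$. By homogeneity, $\sum_i(Uy_i)^*(Uy_i)$ has the same norm for all unitaries $U$ of this subspace. Its Haar average is $\frac1n\sum_i\|y_i\|^2\sum_kh_k^*h_k$. So the column $(y_i)_i$ has norm at least $\kappa_n(Y)\min_i\|y_i\|$. Taking $y_i=f(e_i/\kappa_n(X))$ gives $\kappa_n(Y)\leq LM\kappa_n(X)^\alpha$, so $c_Y\leq\alpha c_X$ by Lemma \ref{LemTriple}. The same argument with rows gives $r_Y\leq\alpha r_X$.

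The last inequality needs proof only when $X=\sT_\theta$. Fix $m\geq2$ and put
\[
n=2m\ \text{ and }\ \delta=\big(8Kn^\theta(\log n)^{5/2}\big)^{-1},
\]
with $K$ as in Lemma \ref{LemRandom}. The derivative $u$ of $f$ is compact, so $u(e_k)\to0$. Choose orthonormal $v_1,\dots,v_m\in X$ with $\sum_k\|u(v_k)\|\leq M$.

Given $I\subseteq[m]$, let $y=-\frac\delta m\sum_{k\in I}v_k$ and define
\[
x_k=\delta1_I(k)v_k\ \text{ and }\ x_{m+k}=y\ \text{ for }\ k\in[m].
\]
These $n$ vectors lie in $B_X$ and add up to zero. As $\|y\|\leq\delta/\sqrt m$, the linear map $e_k\mapsto x_k$ has norm at most $2\delta$. The random matrix $a=[x_{\pi(i,j)}]$ has independent entries of mean zero. So symmetrization, homogeneity and Lemma \ref{LemRandom} yield
\[
\E\|a\|\leq2\,\E\|[\eps_{ij}x_{\pi(i,j)}]\|\leq4\delta Kn^\theta(\log n)^{5/2}=\tfrac12.
\]

Let $Z=\frac1n\sum_{i,j}f(x_{\pi(i,j)})$. By \eqref{EqAverage}, $\|Z\|\leq M$ with probability at least $1/2$. Since $Y$ is a Hilbert space, $\E\|Z-\E Z\|^2\leq M^2$, so $\|Z-\E Z\|\leq2M$ with probability at least $3/4$. These two events meet, and therefore
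\[
\Big\|\sum_{k\in I}f(\delta v_k)+mf(y)\Big\|=\|\E Z\|\leq3M.
\]
By Theorem \ref{ThmDiff}, $m\|f(y)\|\leq m\|u(y)\|+72Mm\|y\|^2\leq73M$. Hence $\|\sum_{k\in I}f(\delta v_k)\|\leq76M$ for every $I\subseteq[m]$. Averaging over signs, we conclude that
\[
\frac{m\delta^{2\alpha}}{L^2}\leq\sum_{k=1}^m\|f(\delta v_k)\|^2=\E\Big\|\sum_{k=1}^m\eps_kf(\delta v_k)\Big\|^2\leq(152M)^2.
\]
So $m^{1-2\alpha\theta}(\log 2m)^{-5\alpha}$ stays bounded as $m\to\infty$, which forces $2\alpha\theta\geq1$.
\end{proof}

\section{Maps with optimal compression}\label{SecUpper}

It remains to show that the conditions \eqref{EqFour} are sufficient. One formula works for all pairs of spaces.

Let $(v_k)_k$ be a dense sequence in the unit sphere of $\ell_2$. For $x\neq0$, let $\psi(x)=(\psi_k(x))_k$ be the unit vector of $\ell_2$ obtained by normalizing
\[
\Big(2^{-k}\max\big\{|\langle x,v_k\rangle|-\tfrac12\|x\|,0\big\}\Big)_k.
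\]
Then $\psi$ is continuous on $\ell_2\setminus\{0\}$, its coordinates are nonnegative, and
\begin{equation}\label{EqCap}
\psi_k(x)\neq0\ \text{ implies }\ \|x\|\leq2|\langle x,v_k\rangle|.
\end{equation}
Identify the Hilbert space $\ell_2\otimes\ell_2$ with $\ell_2$ by a fixed unitary. For $\alpha\geq2$, define a continuous map $f\colon B_{\ell_2}\to\ell_2$ by
\begin{equation}\label{EqMap}
f(0)=0\ \text{ and }\ f(x)=\|x\|^{\alpha-1}\psi(x)\otimes x\ \text{ for }\ x\neq0.
\end{equation}

\begin{lemma}\label{LemCompression}
We have $\|f(x)-f(y)\|\geq2^{-\alpha-1}\|x-y\|^\alpha$ for all $x,y\in B_{\ell_2}$.
\end{lemma}

\begin{proof}
We may assume $s=\|x\|\geq t=\|y\|>0$. Let $\tau=\operatorname{Re}\langle x,y\rangle/(st)\in[-1,1]$ and $\sigma=\langle\psi(x),\psi(y)\rangle\in[0,1]$. Since $1-\sigma\tau\geq(1-\tau)/2$,
\[
\|f(x)-f(y)\|^2=(s^\alpha-t^\alpha)^2+2(1-\sigma\tau)s^\alpha t^\alpha\geq\tfrac12\|s^{\alpha-1}x-t^{\alpha-1}y\|^2.
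\]
Moreover, $\operatorname{Re}\langle s^{\alpha-1}x-t^{\alpha-1}y,x-y\rangle$ equals
\[
\tfrac12(s^{\alpha-1}+t^{\alpha-1})\|x-y\|^2+\tfrac12(s^{\alpha-1}-t^{\alpha-1})(s^2-t^2).
\]
This is at least $2^{-\alpha}\|x-y\|^{\alpha+1}$, because $s\geq\|x-y\|/2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

To bound the amplifications of $f$, we pass through Banach lattices, where interpolation amounts to taking products of powers. Fix $n,N\in\N$ and let $\Omega=[n]\times[n]\times[N]$. Define three lattice norms on $\C^\Omega$ by
\begin{align*}
\|z\|_W^2&=\max\Big\{\max_{i,k}\sum_j|z_{ijk}|^2,\ \max_{j,k}\sum_i|z_{ijk}|^2\Big\},\\
\|z\|_P^2&=\max\Big\{\|z\|_W^2,\ \max_j\sum_i\max_k|z_{ijk}|^2\Big\},\\
\|z\|_Q^2&=\max\Big\{\|z\|_W^2,\ \max_i\sum_j\max_k|z_{ijk}|^2\Big\}.
\end{align*}
Products, powers and inequalities in $\C^\Omega$ are understood pointwise, with $0^0=1$. Below, the letters $p,q,w$ denote nonnegative elements of $B_P,B_Q,B_W$, respectively. For $b=(b_1,b_2,b_3)\in[0,\infty)^3$, put $|b|=b_1+b_2+b_3$ and
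\[
D(b)=\{z\in\C^\Omega\mid|z|\leq p^{b_1}q^{b_2}w^{b_3}\text{ for some }p,q,w\}.
\]
The positive part of each unit ball is closed under weighted geometric means. Also, $B_P\cup B_Q\subseteq B_W$, and elements of $B_W$ have modulus at most $1$. Absorbing surplus powers of $p$ and $q$ into $w$, we obtain
\begin{equation}\label{EqAbsorb}
D(b)\subseteq D(b')\ \text{ whenever }\ b_1\geq b_1',\ b_2\geq b_2'\ \text{ and }\ |b|\geq|b'|.
\end{equation}
We use Calder\'on's theorem \cite{Calderon} in the following form: if $L_0,L_1$ are lattice norms on $\C^\Omega$, the unit ball of $(L_0,L_1)_\eta$ consists of those $z$ with $|z|\leq z_0^{1-\eta}z_1^\eta$ for some nonnegative $z_0\in B_{L_0}$ and $z_1\in B_{L_1}$.

The first of the next two lemmas deals with the domain, and the second with the target. Define a linear map $\Lambda\colon\M_n(\ell_2)\to\C^\Omega$ by $\Lambda([x_{ij}])=(\langle x_{ij},v_k\rangle)_{i,j,k}$.

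\begin{lemma}\label{LemDomain}
Let $X\in\cI$ and $a\in B_{\M_n(X)}$. Then $|\Lambda a|\leq4\max\{z',z''\}$ for some nonnegative $z'\in D(b')$ and $z''\in D(b'')$, where each $b\in\{b',b''\}$ satisfies
\[
|b|=1,\quad b_1\geq\min\{c_X,\tfrac12\},\quad b_2\geq\min\{r_X,\tfrac12\},\quad b_1+b_2\geq\min\{s_X,1\}.
\]
\end{lemma}

\begin{proof}
The functionals $\langle\,\cdot\,,v_k\rangle$ are complete contractions, and the rows and columns of a scalar contraction have norm at most $1$. So $\Lambda\colon\M_n(E)\to W$ is contractive for every operator space structure $E$ on $\ell_2$. By \eqref{EqColumn}, $\Lambda$ is also contractive from $\M_n(C)$ to $P$ and from $\M_n(R)$ to $Q$. We now interpolate. In the first three cases below we take $z'=z''=|\Lambda a|$.

If $X=\sA_\theta$, we get $\Lambda a\in D(\theta,1-\theta,0)$.

If $X\in\{\sS_\theta,\sT_\theta\}$ with $\theta\geq1/2$, then $X\succeq\OH=\sA_{1/2}$, so $\Lambda a\in D(\frac12,\frac12,0)$.

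If $X=\sT_\theta=(\min(\ell_2),\OH)_{2\theta}$ with $\theta<1/2$, then $\Lambda a$ lies in the unit ball of $(W,(Q,P)_{1/2})_{2\theta}$. So $\Lambda a\in D(\theta,\theta,1-2\theta)$.

Finally, let $X=\sS_\theta=(R+C,\OH)_{2\theta}$ with $\theta<1/2$. The coordinate projections of $R\oplus_1C$ are complete contractions. Hence $\Lambda$ has norm at most $2$ from $\M_n(R+C)$ to the lattice $P+Q$, with its usual sum norm. Therefore, for some $p,q$ and some nonnegative $p'\in B_P$ and $q'\in B_Q$,
\[
|\Lambda a|\leq2(p+q)^{1-2\theta}(p'q')^\theta\leq4\max\big\{p^{1-2\theta}(p'q')^\theta,\ q^{1-2\theta}(p'q')^\theta\big\}.
\]
The two terms belong to $D(1-\theta,\theta,0)$ and $D(\theta,1-\theta,0)$, respectively.
\end{proof}

\begin{lemma}\label{LemTarget}
Let $h_{ijk}\in\ell_2$ satisfy $\sum_k\|h_{ijk}\|^2\leq1$ for all $i,j$, and define
\[
\Gamma\colon\C^\Omega\to\M_n(\ell_2\otimes\ell_2),\qquad\Gamma z=\Big[\sum_kz_{ijk}\,e_k\otimes h_{ijk}\Big]_{i,j}.
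\]
Let $Y\in\cI$. If $|b|\geq2$, $b_1\geq c_Y$, $b_2\geq r_Y$ and $b_1+b_2\geq1$, then $\Gamma$ maps $D(b)$ into $B_{\M_n(Y)}$.
\end{lemma}

\begin{proof}
We begin with three endpoint estimates. If $|z|\leq pw$ and $\|\xi\|_2\leq1$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{i,k}\Big\|\sum_j\xi_jz_{ijk}h_{ijk}\Big\|^2
&\leq\sum_{i,k}\Big(\sum_jw_{ijk}^2\Big)\Big(\sum_j|\xi_j|^2p_{ijk}^2\|h_{ijk}\|^2\Big)\\
&\leq\sum_j|\xi_j|^2\sum_i\max_kp_{ijk}^2\leq1.
\end{align*}
So $\|\Gamma z\|_{\M_n(C)}\leq1$. Symmetrically, $|z|\leq qw$ implies $\|\Gamma z\|_{\M_n(R)}\leq1$.

If $|z|\leq pq$, the $(i,j)$ entry of $\Gamma z$ has norm at most $p_{ij}^*q_{ij}^*$, where the star denotes the maximum over $k$. For nonnegative unit vectors $\xi$ and $\eta$,
\[
\sum_{i,j}\eta_i\xi_jp^*_{ij}q^*_{ij}\leq\Big(\sum_{i,j}(\xi_jp^*_{ij})^2\Big)^{1/2}\Big(\sum_{i,j}(\eta_iq^*_{ij})^2\Big)^{1/2}\leq1.
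\]
By \eqref{EqEntries}, $\|\Gamma z\|_{\M_n(\max(\ell_2))}\leq1$.

We next claim that
\begin{align}
\Gamma(D(\gamma,1-\gamma,1))&\subseteq B_{\M_n(\sA_\gamma)}&&\text{for }0\leq\gamma\leq1,\label{EqTargetA}\\
\Gamma(D(\gamma,\gamma,2-2\gamma))&\subseteq B_{\M_n(\sT_\gamma)}&&\text{for }\tfrac12\leq\gamma\leq1.\label{EqTargetT}
\end{align}
The endpoints of \eqref{EqTargetA} have been proved. Let $0<\gamma<1$ and $|z|\leq p^\gamma q^{1-\gamma}w$. Define $z(\lambda)=z\cdot(p/q)^{\lambda-\gamma}$ on the support of $z$, and $z(\lambda)=0$ elsewhere. This is a bounded analytic function on the strip $0\leq\operatorname{Re}\lambda\leq1$, with $z(\gamma)=z$. For real $t$ it satisfies $|z(it)|\leq qw$ and $|z(1+it)|\leq pw$. Applying $\Gamma$ proves \eqref{EqTargetA}.

The endpoints of \eqref{EqTargetT} are now known, since $\sT_{1/2}=\sA_{1/2}$. For $1/2<\gamma<1$ and $|z|\leq(pq)^\gamma w^{2-2\gamma}$, use in the same way the function
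\[
z(\lambda)=z\cdot(\sqrt{pq}/w)^{\lambda-(2\gamma-1)}.
\]
It satisfies $|z(it)|\leq\sqrt{pq}\,w$ and $|z(1+it)|\leq pq$. As $\sT_\gamma=(\OH,\max(\ell_2))_{2\gamma-1}$, this proves \eqref{EqTargetT}.

If $Y=\sA_\gamma$, the lemma follows from \eqref{EqAbsorb} and \eqref{EqTargetA}. If $Y\in\{\sS_\gamma,\sT_\gamma\}$ with $\gamma\geq1/2$, it follows from \eqref{EqAbsorb}, \eqref{EqTargetT} and $\sT_\gamma\succeq Y$. Finally, let $Y\in\{\sS_\gamma,\sT_\gamma\}$ with $\gamma<1/2$, and put $\eta=\min\{b_1,1-\gamma\}$. Then $\gamma\leq\eta\leq1-\gamma$, $b_1\geq\eta$ and $b_2\geq1-\eta$. So $\Gamma(D(b))\subseteq B_{\M_n(\sA_\eta)}$ by the first case, and $\sA_\eta\succeq Y$ by \eqref{EqChain}.
\end{proof}

\begin{proposition}\label{PropUpper}
If $X,Y\in\cI$ and $\alpha<\infty$ satisfies \eqref{EqFour}, then the map $f\colon B_X\to Y$ in \eqref{EqMap} is completely bounded in small scale with constant $2\cdot8^\alpha$.
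\end{proposition}

\begin{proof}
Fix $a=[x_{ij}]\in B_{\M_n(X)}$ and $N\in\N$. If $x_{ij}\neq0$ and $\psi_k(x_{ij})\neq0$, put
\[
h_{ijk}=\psi_k(x_{ij})\frac{x_{ij}}{\|x_{ij}\|}\ \text{ and }\ z_{ijk}=\|x_{ij}\|^\alpha.
\]
Otherwise, let both be zero. Let $\Gamma$ be the map associated with these vectors in Lemma \ref{LemTarget}. By \eqref{EqCap} and Lemma \ref{LemDomain},
\[
z\leq(2|\Lambda a|)^\alpha\leq8^\alpha\max\{(z')^\alpha,(z'')^\alpha\}.
\]
Splitting $\Omega$ according to which term is larger, we write $8^{-\alpha}z$ as the sum of an element of $D(\alpha b')$ and an element of $D(\alpha b'')$. By \eqref{EqFour}, and since $c_Y,r_Y\leq1$, both $\alpha b'$ and $\alpha b''$ satisfy the hypotheses of Lemma \ref{LemTarget}. Hence $\|\Gamma z\|_{\M_n(Y)}\leq2\cdot8^\alpha$. As $N\to\infty$, the entries of $\Gamma z$ converge in norm to those of $f_n(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact}]
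If $c_X\geq c_Y$, $r_X\geq r_Y$ and $s_X\geq s_Y$, then $X\succeq Y$ by Proposition \ref{PropOrder}, and the identity shows that $\alpha_Y^{\sms}(X)=1$. Otherwise, Propositions \ref{PropOrder} and \ref{PropLower} show that every admissible $\alpha$ satisfies \eqref{EqFour}. Conversely, by Lemma \ref{LemCompression} and Proposition \ref{PropUpper}, every finite $\alpha$ satisfying \eqref{EqFour} is admissible, and the continuous map \eqref{EqMap} is a witness. This proves \eqref{EqExact} and the statement about attainment.
\end{proof}

\end{document}
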